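\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand\theenumi{\alph{enumi}}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

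\begin{document}

\title[Properness for gauged maps]{Properness and virtual fundamental
classes for stacks of gauged maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Woodward's theorem that the stacks of
Mundet semistable, affine, and scaled gauged maps are proper
Deligne-Mumford stacks with virtual fundamental classes. The limit of a
family of Mundet semistable maps is the model on which a certain vector
vanishes to the highest order, and it exists by the maximum principle.
The limit of a family of affine or scaled maps is found by truncating
the dual tree of a stable map.
\end{abstract}

\maketitle
\tableofcontents

Let $G$ be a connected complex reductive group and $C$ a smooth
connected projective curve. Let $X$ be either a smooth projective
$G$-variety with an ample $G$-line bundle $L$, or a $G$-vector space
with proper moment map and $L$ given by a character. We write $X/G$ for
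the quotient stack and $X\qu G$ for $X^{\rm ss}/G$. The {\em energy} of
a map $u$ from a curve to $X/G$ is $\deg u^*L$. The gauged Gromov-Witten
potential and the quantum Kirwan map are defined and compared using
three stacks of such maps, recalled in Definition \ref{maps}. The main
result of Woodward \cite{qk2} is the following.

\begin{main}
Fix $n\ge0$ and $E\ge0$. Let $\M$ be the locus of energy at most $E$ in
one of the following stacks:
\begin{enumerate}
\item {\rm (Gauged maps)} $\ovl{\M}^G_n(C,X)$, assuming that the objects
of $\M$ have finite automorphism groups;
\item {\rm (Affine gauged maps)} $\ovl{\M}^G_{n,1}(\bA,X)$, assuming
that $G$ acts on $X^{\rm ss}$ with finite stabilizers;
\item {\rm (Scaled gauged maps)} $\ovl{\M}^G_{n,1}(C,X)$, with the same
assumption as in {\rm (b)}.
\end{enumerate}
Then $\M$ is a proper Deligne-Mumford stack. It has a perfect
obstruction theory $(Rp_*u^*T(X/G))^\vee$ relative to the stack of
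domains, and a virtual fundamental class.
\end{main}

The substance of the theorem is properness. In \cite{qk2} it is deduced
from Schmitt's git construction \cite{schmitt} and from homeomorphisms
with compact spaces of symplectic vortices. Gonz\'alez-Solis-Woodward
\cite{gsw} gave an algebraic proof, which still rests on Schmitt's
construction. Halpern-Leistner and Fernandez Herrero \cite{hh} obtain
properness in case (a), among much else, from infinite-dimensional git
and a $\Theta$-stratification. We use none of these results. In
particular, the homeomorphisms with vortex spaces are neither needed nor
reproved. The ideas that we borrow are credited at the start of each
section.

\section{Stacks of curves and maps}

This section lists the results that we quote and defines the three
stacks. After replacing $L$ by a power, we may assume that $X$ is a
closed invariant subvariety
$$X\subset\P(V)\times V',\qquad L=\mO(1),\qquad \C[V']^G=\C,$$
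where $V,V'$ are representations and $\P(V)$ is the space of lines. In
the projective case $V'=0$. In the vector space case $\dim V=1$, and
properness of the moment map implies that $\{0\}$ is the only closed
orbit in $V'$.

Throughout, $R=\kappa[[\pi]]$ with $\kappa\supset\C$ algebraically
closed, and $K$ is its fraction field. Such rings suffice for the
valuative criteria, and in checking these we may replace $K$ by a finite
extension.

\subsection{Standard results}

\begin{enumerate}
\item (Stable maps) For a projective scheme over a Noetherian
$\C$-scheme, the stable maps of given genus, number of markings and
degree form a stack proper over the base. The same holds for twisted
stable maps to a proper Deligne-Mumford stack with projective coarse
space, by Abramovich-Vistoli \cite[Theorem 1.4.1]{av}.

\item (Stable sections) Let $T$ be a nodal curve over $R$ and $Z\to T$
projective. A {\em stable section} is a stable map $\hat T\to Z$ such
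that $\hat T\to T$ contracts trees of rational curves and is otherwise
an isomorphism. By the previous item, a stable section over $K$ has a
unique limit. In the limit, $\hat T\to T$ is an isomorphism over any
open set on which the map extends to a regular section and the markings
extend to disjoint smooth sections. Indeed, a tree over a point of this
set would be contracted in $Z$ and would contain an unstable component.

\item (Contractions) Rational tails in the special fiber of a nodal
curve over $R$ can be contracted. If a morphism $\hat T\to T$ of
families of nodal curves contracts rational tails, then pull-back
identifies $G$-bundles on $T$ with $G$-bundles on $\hat T$ that are
trivial on the contracted components. This follows from the theorem on
formal functions, since $H^1(\mO)=0$ on a rational tree.

\item (Hom-stacks) The morphisms from a family of twisted curves to
$X/G$ or $BG$ form an Artin stack, locally of finite type and with
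affine diagonal over the base \cite[Theorem 1.2]{hr}. Representability
of the morphism is an open condition. If $U$ is a faithful
representation then $\Bun_G\to\Bun_{GL(U)}$ is of finite type, because
$GL(U)/G$ is affine.

\item (Generic triviality) On a smooth curve over $\kappa$, a bundle for
a connected linear group is generically trivial
\cite[Theorem 1.9]{steinberg}.

\item (Bundles on surfaces) A $G$-bundle defined away from finitely many
regular closed points of a surface extends over these points
\cite[Th\'eor\`eme 6.13]{cs}. So do isomorphisms of bundles and sections
of associated vector bundles.

\item (Cartan decomposition) For a complete discrete valuation ring
$\mO\supset\C$ with uniformizer $\pi$, the group $G(\mO[1/\pi])$ is the
union of the sets $G(\mO)\lambda(\pi)G(\mO)$ over the cocharacters
$\lambda$ of a maximal torus \cite[4.4.3]{bt}.

\item (Optimal cocharacters) Let $Y'\subset Y$ be a closed invariant
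subset of an affine $G$-variety. Let $y\notin Y'$ be a point over a
field $k\supset\C$ whose orbit closure meets $Y'$. Then
$\lim_{t\to0}\lambda(t)y\in Y'$ for some cocharacter $\lambda$ defined
over $k$. There is a canonical choice of $\lambda$ up to conjugation by
its parabolic subgroup, compatible with the $G$-action and with field
extension \cite{kempf}.

\item (Maximum principle) The absolute value of a function on a
non-empty affinoid space over $K$ attains its maximum at a point defined
over a finite extension of $K$ \cite[6.2.1, Proposition 4]{bgr}.
\end{enumerate}

\subsection{Scaled curves}

We use two kinds of connected projective nodal curves $\hat C$, each
with distinct smooth markings $z_1,\ldots,z_n$. In the
{\em parametrized case} there is a morphism $\hat C\to C$ which maps one
{\em principal} component isomorphically and contracts rational trees,
and $\omega=\omega_{\hat C/C}$. In the {\em affine case} $\hat C$ has
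genus zero and a further marking $z_0$, and $\omega=\omega_{\hat C}$.
The {\em root} is the principal component resp.\ the component
containing $z_0$. Every component that is not principal is a
{\em bubble}.

\begin{definition} (Scalings) A {\em scaling} is a section $\delta$ of
$\P(\omega\oplus\mO)$ satisfying the following conditions.
\begin{enumerate}
\item (Markings) $\delta$ is finite at $z_1,\ldots,z_n$.
\item (Degree) In the parametrized case $\delta^*\mO(\infty)$ has degree
$0$. In the affine case it has degree $2$, and $\delta^{-1}(\infty)$
contains the divisor $2z_0$.
\end{enumerate}
A bubble is {\em infinite} resp.\ {\em null} if $\delta$ is identically
$\infty$ resp.\ $0$ on it, and {\em colored} otherwise.
\end{definition}

These conditions are locally closed, so scaled curves form an Artin
stack locally of finite type. The next lemma shows that they amount to
the affine structure and monotonicity conditions of \cite{qk2}, as
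spelled out in \cite[Section 2]{gsw}.

\begin{lemma} The degree condition is equivalent to the following. The
components with $\delta\equiv\infty$ form a connected subcurve that is
empty or contains the root. Each connected component of the rest of
$\hat C$ has $\delta\equiv0$, except on its component nearest the root.
There $\delta$ is a constant if that component is principal. Otherwise
$\delta=dz$ for a coordinate $z$ with its pole at $z_0$ or at the node
leading to the root.
\end{lemma}

\begin{proof}
Let $I$ be a maximal connected subcurve with $\delta\equiv\infty$,
meeting the rest of $\hat C$ in $k$ nodes. On $I$ the bundle
$\delta^*\mO(\infty)=\omega^{-1}$ has degree $-k$ if $I$ contains the
principal component, and $2-k$ otherwise. Each of the $k$ nodes is a
pole on the adjacent component. So $I$ and these poles contribute at
least $0$ resp.\ $2$ to the degree. If $z_0$ lies on no such $I$, it
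contributes at least $2$. The degree condition therefore says that any
such $I$ contains the root, and that $\delta$ has only the forced poles,
with the least possible orders. On a remaining rational tree $\Delta$
with pole $q$, the section $\delta$ lies in $H^0(\omega_\Delta(2q))$,
which is spanned by $dz$ extended by zero. If there is no pole, use
$h^0(\omega_{\hat C/C})=1$.
\end{proof}

Now let $\Sigma$ be a curve of either kind over $R$, whose generic fiber
is smooth and has a scaling $\delta\not\equiv0,\infty$. In the dual tree
of the special fiber, give length $e$ to the edge of a node $xy=\pi^e$,
and attach a leg of infinite length for each marking. Blowing up an
ideal $(x,\pi^k)$ subdivides an edge or leg at an integer point. The
{\em level} of a component is the order of vanishing of $\delta$ along
it.

\begin{lemma}\label{level}
The level increases with slope one along edges leading away from the
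root. Extend it with slope one to the legs, so that it tends to
$-\infty$ along the leg of $z_0$ and to $+\infty$ along the others. If
it has no zero in the interior of an edge or leg, then $\delta$ extends
to a scaling of $\Sigma$. The infinite, colored and null bubbles are
those of negative, zero and positive level.
\end{lemma}

\begin{proof}
At a node $xy=\pi^e$, let $x$ be the coordinate on the component nearer
the root, of level $l$. Up to a unit $\delta=\pi^lx^a\,dx/x$ for some
$a\in\Z$. The leading terms of $\delta$ on the two branches have orders
$a-1$ and $-a-1$ at the node. On a bubble the leading term is a one-form
of degree $-2$, with no zeros or poles away from the nodes and $z_0$.
Induction from the leaves gives $a=1$ at every node, so the other
component has level $l+e$. Finally, $\pi^lx$ is regular if $l\ge0$, and
its inverse $\pi^{-l-e}y$ is regular if $l+e\le0$. At $z_0=\{y=0\}$ we
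have $\delta=\pi^l\,dy/y^2$ up to a unit, with $l\le0$.
\end{proof}

\subsection{Gauged maps}

Scaled curves may be twisted, in the sense of \cite{av,olsson}, at $z_0$
and at nodes where $\delta=\infty$. The scaling lives on the coarse
curve. On a curve without scaling we call every bubble null.

\begin{definition}\label{maps} (Stable gauged maps) An object of
$\ovl{\M}^G_n(C,X)$ resp.\ $\ovl{\M}^G_{n,1}(\bA,X)$ resp.\
$\ovl{\M}^G_{n,1}(C,X)$ is a representable morphism $u$ to $X/G$ from a
parametrized curve resp.\ twisted affine scaled curve resp.\ twisted
parametrized scaled curve, subject to the following conditions.
\begin{enumerate}
\item (Null bubbles) The bundle is trivial on each null bubble.
\item (Infinite scaling) $u$ maps $\delta^{-1}(\infty)$ to $X\qu G$.
\item (Principal component) Without scaling, the principal component is
Mundet semistable in the sense of Definition \ref{weight}. With scaling,
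its generic point maps to $X\qu G$.
\item (Stability) A bubble of zero energy has at least three special
points, or is colored and has at least two.
\end{enumerate}
\end{definition}

In the scaled case, \cite{qk2} states the third condition as Mundet
semistability in the large area chamber. Lemma \ref{large} shows that
this is the same. The first two conditions are open in the hom-stack.
For the second, this holds because $\delta^{-1}(\infty)$ is proper over
the base. The first is constructible. It is also stable under
generization, since a null bubble specializes to a tree of null bubbles
and the trivial bundle on a rational tree is rigid.

\section{Mundet semistable maps}

Here we prove properness in case (a). Modifying a family along a
destabilizing filtration goes back to Langton \cite{langton}, and for
$G$-bundles to Heinloth \cite{he1}. Heinloth \cite{he2} also derives
separatedness from weights of the determinant of cohomology. In
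finite-dimensional git, semistable models are characterized by an
extremal property, see Burnol \cite{burnol} and Koll\'ar \cite{kollar}.
Stern-Wewers \cite{sw} use a maximum principle to find such models for
hypersurfaces. Our main step, Proposition \ref{exist}, shows that
stability makes an orbit map finite, so that the maximum principle
applies directly on a chart of $\Bun_G$.

\subsection{Mundet stability}

By (Contractions), a gauged map without scaling is a bundle $P\to C$
with a marked stable section of $P(X)$. Its principal component is a
{\em pair} $(P,u)$, that is, a bundle with a section $u:C\to P(X)$. The
section consists of a line subbundle $\ell=u^*L^{-1}\subset P(V)$ and a
section $\psi$ of $P(V')$. Bubbles have non-negative energy, so we
consider only pairs with $\deg\ell\ge-E$.

A cocharacter $\lambda$ grades each representation as
$U=\bigoplus U_j$. Let $Q_\lambda$ be the parabolic subgroup preserving
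the subspaces $\bigoplus_{i\ge j}U_i$. A {\em filtration}
$(\sigma,\lambda)$ of $P$ is a reduction $\sigma$ to $Q_\lambda$, with
$\lambda\ne0$. It defines subbundles $F^jP(U)$ and an associated graded
bundle $\Gr(P)$. It is {\em admissible} if $\psi$ lies in $F^0P(V')$,
which is automatic for projective $X$. Put
$$\deg_U(\sigma,\lambda)=\sum_jj\deg\big(F^jP(U)/F^{j+1}P(U)\big),\qquad
w(\sigma,\lambda)=\max\{j:\ell\subset F^jP(V)\}.$$
If $\det U$ is trivial then $\deg_U=\sum_j\deg F^jP(U)$. For fixed
$\lambda$ this is bounded above when $P$ ranges over a bounded family.

Mundet's condition depends on an area $\rho>0$ and an invariant metric.
Any invariant metric has the form
$\|\lambda\|^2=\sum_ia_i\tr(\lambda^2|W_i)$, with real $a_i>0$ and
representations $W_i$ of trivial determinant. Indeed, one can use the
simple ideals of the Lie algebra and sums $\chi\oplus\chi^{-1}$ of
characters.

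\begin{definition}\label{weight} (Mundet weight) The {\em weight} of an
admissible filtration is
$$\mu(\sigma,\lambda)=\sum_ia_i\deg_{W_i}(\sigma,\lambda)
+\rho\,w(\sigma,\lambda).$$
A pair is {\em semistable} resp.\ {\em stable} if all weights are
$\le0$ resp.\ $<0$.
\end{definition}

This is the weight in \cite{qk2}, with $\lambda$ in place of $-\lambda$.
The first term is the degree of the line bundle given by the character
dual to $\lambda$, and $w$ is the Hilbert-Mumford weight at the generic
point of $C$.

\begin{lemma}\label{finite}
There is a finite set $\Lambda$ of cocharacters, independent of $a_i$
and $\rho$, such that semistability and stability may be tested with
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Subdivide the dominant chamber into a finite fan of strictly convex
rational cones, on each of which the weights of $V'$ and the differences
of weights of $V$ do not change sign. Let $\Lambda$ consist of
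generators of its rays. Given a filtration with $\lambda$ dominant,
refine $\sigma$ to a Borel reduction and trivialize this generically.
For the fixed Borel reduction, $\deg_{W_i}$ is linear in $\lambda$, and
$w$ is the least value on $\lambda$ of a weight occurring in $\ell$.
Admissibility means that the weights occurring in $\psi$ are
non-negative on $\lambda$. Hence the smallest cone containing $\lambda$
consists of admissible cocharacters, and $\mu$ is linear on it.
\end{proof}

We recall the canonical reduction of a bundle
\cite[Section 10]{ab}, \cite{rr,schieder}. Each $P$ has a rational
dominant cocharacter $\nu(P)$ and a reduction $\sigma$ to
$Q_{\nu(P)}$ with the following property. If $k\nu(P)$ is integral, then
for $(\sigma,k\nu(P))$ and every $U$, the bundle $F^jP(U)/F^{j+1}P(U)$
is semistable of slope $j/k$. The associated graded bundle has the same
$\nu$. The bundles with $\|\nu(P)\|^2\le b$ form an open substack
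$\BB_b\subset\Bun_G$ of finite type.

\begin{lemma}\label{bound}
If $\|\nu(P)\|^2>\rho E$, then the canonical reduction is admissible and
has positive weight. In particular, semistable pairs have
$P\in\BB_{\rho E}$.
\end{lemma}

\begin{proof}
By comparison of slopes, a map from a line bundle of degree $e$ to
$P(U)$ lands in $F^{\lceil ke\rceil}P(U)$. So $\psi$ lies in $F^0$ and
$w\ge-kE$. The first term of $\mu$ equals $k\|\nu(P)\|^2$.
\end{proof}

We now remove the real parameters. Let $(a_i,\rho)$ vary in a compact
neighborhood of the given value inside the positive orthant. By Lemma
\ref{bound}, all the resulting semistable pairs have their bundles in
one bounded family. For this family and $\lambda\in\Lambda$, the entries
of the integer vector $(\deg_{W_i},w)$ are bounded above. So only
finitely many such vectors give $\mu\ge0$ somewhere in the neighborhood.
These finitely many rational linear forms have the same signs ($-$, $0$
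or $+$) at some rational point of the neighborhood as at the given
point. Passing to that point changes neither semistability nor
stability. After clearing denominators and setting
$W=\bigoplus W_i^{\oplus a_i}$, we may assume for the rest of this
section that
$$\mu=\deg_W+\rho\,w,\qquad \|\lambda\|^2=\tr(\lambda^2|W),\qquad
\rho\in\Z_{>0}.$$

\begin{lemma}\label{graded}
For all large $b$, a pair that is not semistable and has $P\in\BB_b$
admits a filtration of positive weight with $\Gr(P)\in\BB_b$.
\end{lemma}

\begin{proof}
If $P\notin\BB_{\rho E}$, take the canonical reduction. Otherwise take a
filtration of positive weight with $\lambda\in\Lambda$. The degrees of
the $F^jP(W)$ are bounded above, and their sum exceeds $-\rho w$, which
is bounded. So these subbundles range over finitely many Quot schemes,
and the bundles $\Gr(P)(W)$ form a bounded family independent of $b$.
Hence $\|\nu(\Gr P)\|$ is bounded.
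\end{proof}

\begin{lemma}\label{open}
Semistability and stability of the principal component are open
conditions on a family of gauged maps.
\end{lemma}

\begin{proof}
Fix $\lambda\in\Lambda$ and a weight $j$ of $\lambda$ on $V$. The line
bundle $N=\bigotimes_i(\det F^iW)^{-1}$ on $G/Q_\lambda$ is ample, and
$\deg\sigma^*N=-\deg_W(\sigma,\lambda)$. The stable sections of
$P/Q_\lambda$ of $N$-degree less than $\rho j$ form a stack proper over
the base of the family. On it, impose $\ell\subset F^j$ and
$\psi\in F^0$ at the generic point of $C$. This is a closed condition:
it fails on an open subset of the locus in $C\times(\text{base})$
without bubbles, and the projection to the base is open. The principal
component of such a stable section has weight $\mu>0$, because its
bubbles have non-negative degree. Conversely, every filtration of
positive weight with $\lambda\in\Lambda$ arises for some $j$. So the
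non-semistable locus is a finite union of closed images. For stability,
allow degree equal to $\rho j$.
\end{proof}

\subsection{Models}

Let $(P,u)$ be a pair over $K$. Fix a basis $s$ of the line
$\det R\Gamma(C_K,P(W))$ and a non-zero rational section $\phi$ of
$\ell$. Let $\eta$ denote the generic point of the special fiber of
$C_R$.

\begin{definition} (Order of a model) A {\em model} is an extension
$\cP$ of $P$ to $C_{R'}$ on which $\psi$ is regular, where $R'$ is the
ring of integers in a finite extension of $K$. Its {\em special pair} is
the principal component of the limit of $u$. Its {\em order} is
$$\ord(\cP)=\ord_{\cP}(s)+\rho\,\ord_{\cP}(\phi).$$
Here $s$ is measured in the lattice $\det R\Gamma(\cP(W))$, the section
$\phi$ is measured in the lattice $\cP(V)_\eta$, and $\ord(\pi)=1$.
\end{definition}

The special pair again has energy at most $E$. The order is unchanged by
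extension of $R'$. Other choices of $s$ and $\phi$ shift all orders by
one constant.

\begin{lemma}\label{compare} Let $\cP$ be a model over $R$.
\begin{enumerate}
\item {\rm (Comparison)} If $\cP'\ne\cP$ is another model over $R$, then
the special pair of $\cP$ has an admissible filtration with
$\ord(\cP')\le\ord(\cP)+\mu(\sigma,\lambda)$.
\item {\rm (Modification)} Given an admissible filtration of the special
pair and $k$ large, there is a model $\cP'$ over $R[\pi^{1/k}]$ whose
special bundle is the associated graded bundle, with
$\ord(\cP')=\ord(\cP)+\mu(\sigma,\lambda)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (Generic triviality) both bundles are trivial over the completed
local ring $\mO$ at $\eta$. By (Cartan decomposition) we can choose the
trivializations and a cocharacter $\lambda$ so that, over $\mO$ and for
every $U$,
\begin{equation}\label{lattice}
\cP(U)=\bigoplus_jU_j\otimes\mO,\qquad
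\cP'(U)=\bigoplus_j\pi^{-j}U_j\otimes\mO .
\end{equation}
If $\lambda=0$, the models agree at $\eta$, hence everywhere by (Bundles
on surfaces). So $\lambda\neq0$. The trivialization of $\cP$ modulo
$\pi$ gives a generic reduction to $Q_\lambda$, which extends to a
reduction $\sigma$ on the special fiber. By \eqref{lattice}, the image
$N^j$ of $\cP(U)\cap\pi^j\cP'(U)$ in the special fiber of $\cP(U)$ is a
subsheaf of $F^j$ of full rank.

Taking $U=V'$ and $j=0$ shows that the filtration is admissible. Taking
$U=V$, with $\phi$ rescaled to have order zero in $\cP$, gives
$\ord_{\cP'}(\phi)-\ord_{\cP}(\phi)\le w$. Now take $U=W$. Write
$\cW=\cP(W)$ and $\cW'=\cP'(W)$, let $\chi_0$ be the Euler
characteristic of their fibers, and choose $m$ with
$\cW\subset\pi^{-m}\cW'$. Intersecting $\pi^{-m}\cW'$ with the sheaves
$\pi^{-i}\cW$ filters $\pi^{-m}\cW'/\cW$ with quotients $N^j$, $j>-m$.
Therefore
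\begin{align*}
\ord_{\cP'}(s)-\ord_{\cP}(s)+m\chi_0
&=\chi(\pi^{-m}\cW'/\cW)=\sum_{j>-m}\chi(N^j)\\
&\le\sum_{j>-m}\chi(F^j)=\deg_W(\sigma,\lambda)+m\chi_0 .
\end{align*}
The last equality uses Riemann-Roch and $\sum_jj\dim W_j=0$. Adding the
two inequalities proves (a).

(b) Trivialize $\cP$ \'etale locally so that its transition functions
$g_{\alpha\beta}$ lie in $Q_\lambda$ modulo $\pi$ and define $\sigma$
there. Put $t=\pi^{1/k}$. In a faithful representation, conjugation by
$\lambda(t)$ multiplies the blocks of $g_{\alpha\beta}$ by fixed powers
of $t$. The blocks receiving negative powers are divisible by $t^k$. For
$k$ large, the functions $\lambda(t)g_{\alpha\beta}\lambda(t)^{-1}$ thus
define a bundle $\cP'$ whose special fiber is the associated graded
bundle. For the same reason $\lambda(t)\psi$ is regular, and the order
of $\lambda(t)\phi$ exceeds that of $\phi$ by exactly $w/k$. Formula
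\eqref{lattice}, with $t$ for $\pi$, now holds near every point of the
special fiber. So $N^j=F^j$, and the computation in (a) is an equality.
\end{proof}

\begin{corollary}\label{max}
A model has maximal order if and only if its special pair is semistable.
If its special pair is stable, it is the only model of maximal order, up
to extension of $R'$. \qed
\end{corollary}

\begin{corollary}\label{strict}
Under assumption {\rm (a)} of the Main Theorem, the principal component
of every object of $\M$ is a stable pair.
\end{corollary}

\begin{proof}
By Lemma \ref{open} it suffices to treat objects over $\C$. Suppose that
some filtration has weight zero, and let $g_{\alpha\beta}$ be transition
functions for the reduction. The functions
$\lambda(t)g_{\alpha\beta}\lambda(t)^{-1}$ define a
$\C^\times$-equivariant degeneration of $P$ over the $t$-line. Over
$\C[[t]]$ this is a model of the constant pair. By the computation in
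Lemma \ref{compare} (b), it has the same order as the constant model.
That order is maximal, so the special pair is semistable, and the limit
of the marked stable section is an object of $\M$. By uniqueness of the
limit, every automorphism $\lambda(z)$ of $\Gr(P)$ lifts to this object.
This contradicts the finiteness of its automorphism group.
\end{proof}

\subsection{Properness}

\begin{proposition}\label{exist}
A pair over $K$ that is stable over $\ovl K$ has a model whose special
pair is semistable.
\end{proposition}

\begin{proof}
{\em Step 1: There is a model.} After a finite extension, trivialize $P$
over $K(C)$. Since $\C[V']^G=\C$, some cocharacter $\lambda$ over $K(C)$
contracts $\psi$ to $0$, by (Optimal cocharacters). Changing the
trivialization by $\lambda(\pi^k)$ with $k$ large makes $\psi$ regular
at $\eta$. Glue $P$ to the trivial bundle near $\eta$ and apply (Bundles
on surfaces). Now fix $b$ such that Lemma \ref{graded} holds and $\BB_b$
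contains the special bundle of this model.

{\em Step 2: Coordinates on the set of models.} Choose an affine scheme
$S$ of finite type with a smooth surjection to $\BB_b$, given by a
bundle $P_S$. Choose an effective divisor $D$ on $C$ so large that
$P_S(V\oplus V')(D)$ has no fiberwise $H^1$, and that $\phi$ may be
taken in $H^0(\ell(D))$. Replacing $S$ by an open cover, trivialize
$\det R\Gamma(P_S(W))$ and the direct images of $P_S(V)(D)$ and
$P_S(V')(D)$.

Let $q:O\to S_K$ be the scheme of isomorphisms from $P$ to $P_S$. It is
affine and of finite type. In our trivializations, $s$ becomes an
invertible function on $O$, and $\phi$ and $\psi$ become tuples of
functions $(\phi_i)$ and $(\psi_j)$. The functions $f_i=s\phi_i^\rho$
have no common zero. A point $y$ of $O$ over a discretely valued field
at which $q$ and the $\psi_j$ are integral defines a model, of order
$\min_i\ord f_i(y)$. Since $S\to\BB_b$ is smooth and surjective, the
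models with special bundle in $\BB_b$ are exactly those that arise in
this way.

{\em Step 3: The morphism $(q,\psi,f):O\to S_K\times\bA^m$ is finite.}
It is affine, so we check the valuative criterion of properness. Let
$k\supset K$ be algebraically closed, and let $y\in O(k((t)))$ have
$t$-integral image. Then $y$ is a model over $k[[t]]$ of the constant
pair $(P,u)_{k((t))}$, and its order is at least $0$. The constant model
has order $0$, and its special pair $(P,u)_k$ is stable. By Corollary
\ref{max} the two models coincide. That is, $y\in O(k[[t]])$.

{\em Step 4: The maximum is attained.} We return to the valuation of
$K$. By Step 3, for each integer $c$ the points of $O$ with $q$ and
$\psi$ integral and all $\ord f_i\ge c$ form an affinoid space. By Step
1 it is non-empty for some $c$. It is the union over $i$ of the
affinoids on which $|f_i|=\max_j|f_j|$, and on each non-empty one
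$|1/f_i|$ attains its maximum. So some model has the largest order among
the models with special bundle in $\BB_b$. If its special pair were not
semistable, Lemma \ref{graded} and Lemma \ref{compare} (b) would give
another such model of larger order.
\end{proof}

\begin{proof}[Proof of properness in case {\rm (a)}]
Stable sections of energy at most $E$ form a stack of finite type over
$\Bun_G$. By Lemmas \ref{bound} and \ref{open}, $\M$ is an Artin stack
of finite type. It is Deligne-Mumford because its automorphism groups
are finite. Consider an object over $K$. Given a model of its principal
component, the marked stable section extends uniquely by (Stable
sections), applied to the part of $\cP(X)$ lying over $\psi$. So its
extensions in $\M$ correspond to the models with semistable special
pair. By Corollary \ref{strict} and Proposition \ref{exist} there is
such a model. By Corollaries \ref{strict} and \ref{max} it is unique.
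\end{proof}

\section{Affine and scaled gauged maps}

We treat cases (b) and (c) together. Now $X\qu G$ is a proper
Deligne-Mumford stack with a projective coarse space $M$. Combining
twisted stable maps with extension of bundles on a surface is the method
of quasimap theory \cite{ckm,cck}, also used in \cite{gsw}. We find the
domain of the limit in one step, by truncating a metric tree. Related
uses of metric trees appear in \cite{mw,rsw}. Boundedness of the bundles
is proved by other arguments in \cite{gsw,cgllz}, and versions of Lemma
\ref{large} appear in \cite{gsw,hh}.

\subsection{Boundedness}

Every component other than a null bubble maps generically to $X\qu G$.
For a colored bubble, this is because its pole does.

\begin{lemma}\label{energy}
There is an integer $k>0$ with the following properties. Let $u$ be a
map from a smooth twisted curve to $X/G$ that sends the generic point
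and the stacky points to $X\qu G$.
\begin{enumerate}
\item {\rm (Energy)} The energy lies in $\frac1k\Z_{\ge0}$. It is zero
if and only if $u$ maps to $X\qu G$ and the induced map to $M$ is
constant.
\item {\rm (Bundles)} On $C$ or on a weighted projective line
$\P[1,r]$, the bundles of such maps of energy at most $E$ form a bounded
family.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ so that the invariant sections of $L^k$ cut out the unstable
locus and embed $M$. A general one pulls back to a non-zero section that
does not vanish at the stacky points. Its number of zeros is $k$ times
the energy, which gives (a).

Let $U$ be a faithful representation with trivial determinant. For $m$
large, every point of $X\times\P(U)$ lying over a stable point of $X$ is
stable for $L^m\boxtimes\mO(1)$, by Mumford
\cite[Proposition 2.18]{git}. If $\ell'\subset P(U)$ is a line
subbundle, some invariant section therefore pulls back under
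$(u,\ell')$ to a non-zero section of a positive power of
$u^*L^m\otimes(\ell')^{-1}$. Hence $\deg\ell'\le mE$. Vector bundles of
fixed rank and degree zero with this property form a bounded family. On
$C$ this is because their duals have bounded regularity, by Serre
duality. On $\P[1,r]$ it is because they are sums of line bundles
\cite{mt}. Now apply (Hom-stacks).
\end{proof}

\begin{proposition}\label{type}
In cases {\rm (b)} and {\rm (c)}, $\M$ is a Deligne-Mumford stack of
finite type, open in the hom-stack.
\end{proposition}

\begin{proof}
The first three conditions of Definition \ref{maps} are open. Given
these, we claim that (Stability) is equivalent to finiteness of the
automorphism group, which is also open. Assume (Stability), and consider
the identity component of this group. On an infinite bubble it preserves
a stable map to $M$. On a colored bubble it acts by translations, which
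preserve a finite special point or the non-empty zero set of an
invariant section. So it acts trivially on all components other than
null bubbles. It then acts trivially on the bundle over them, since
generic stabilizers are finite. Finally it acts trivially on the trees
of null bubbles, which are stable maps to fibers of $P(X)$. Conversely,
an unstable bubble has a positive-dimensional group of automorphisms. On
it $u$ factors through the classifying stack of a finite group, so a
finite cover of this group acts on the gauged map.

Null bubbles have non-negative integer energy. By Lemma \ref{energy}, at
most $kE+n$ components have positive energy or contain one of
$z_1,\ldots,z_n$. All other bubbles are colored or at least trivalent,
and none of them is a leaf. A path from the root meets at most one
colored bubble. So the number of components is bounded. By
representability, the orders of the stacky points are bounded as well.
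The bundles are trivial on null bubbles, bounded on components with
$\delta\equiv\infty$ by (Stable maps), and bounded on the other
components by Lemma \ref{energy}. The remaining data are of finite type.
They are the gluings at the nodes, the section $\psi$, and the subbundle
$\ell$, which has bounded degree on each component.
\end{proof}

The next lemma is used only to match Definition \ref{maps} with
\cite{qk2}. Its metric is arbitrary.

\begin{lemma}\label{large}
{\rm (Large area chamber)} For $\rho$ large, a pair of energy at most
$E$ is semistable if and only if it maps the generic point of $C$ to
$X\qu G$. It is then stable.
\end{lemma}

\begin{proof}
If the generic point maps to a stable point, then $w\le-1$ for every
admissible filtration. The first term of $\mu$ is bounded above for
$\lambda\in\Lambda$, by Lemma \ref{energy}. So the pair is stable for
$\rho$ large.

For the converse, apply (Optimal cocharacters) to
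$0\times V'\subset V\times V'$ at generic points, and use Noetherian
induction. This divides $X-X^{\rm ss}$ into finitely many invariant
locally closed sets $Z$, each with an equivariant morphism
$Z\to G/Q_\lambda$ that assigns an admissible filtration with $w\ge1$.
Let $\tilde Z\subset X\times G/Q_\lambda$ be the closure of its graph,
and put $N_i=\bigotimes_j\det F^jW_i$. Since $L$ is ample, for $m$ large
some finite-dimensional representation
$U\subset H^0(\tilde Z,L^m\boxtimes N_i)$ generates this line bundle
over $Z$. If $u$ lies generically in $Z$, we obtain a filtration
$(\sigma,\lambda)$ and a non-zero map
$P(U)\to u^*L^m\otimes\sigma^*N_i$. So $mE+\deg_{W_i}(\sigma,\lambda)$
is at least the smallest slope of $P(U)$. If the pair is semistable,
Lemma \ref{bound} now gives
$$0\ge\mu(\sigma,\lambda)\ge\rho-c\,(E+\sqrt{\rho E}),$$
with $c$ independent of $\rho$ and of the pair. This fails for $\rho$
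large.
\end{proof}

\subsection{Properness}

The {\em trunk} of a scaled curve over $K$ or $R$ is obtained by
contracting its null bubbles. Its nodes all lie in
$\delta^{-1}(\infty)$. By (Contractions), the bundle of a gauged map
descends to the twisted trunk.

Fix an object $u$ of $\M$ over $K$. Let $\cT_K$ be its trunk, with
coarse curve $T_K$. Let $B\subset T_K$ be the finite set consisting of
the images of $z_1,\ldots,z_n$, the images of the null bubbles, and the
points that $u$ does not map to $X\qu G$. The scaling is finite on $B$.
The map $u$ induces $f:T_K\to M$. We may assume that all components,
nodes and points of $B$ are defined over $K$. An {\em extension} of $u$
means an extension over $R$ satisfying Definition \ref{maps}, except
that (Stability) is required only of the null bubbles.

\begin{definition} (Adapted trunks) A scaled curve $T$ over $R$ with
generic fiber $T_K$ and no null bubbles is {\em adapted} if the open set
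$$T^\circ=\{\text{points at which $f$ is regular}\}-\ovl B$$
contains $\delta^{-1}(\infty)$. We denote by $T'\to T\times M$ the
stable limit of the graph of $f$, marked by $B$ and, in the affine case,
by $z_0$.
\end{definition}

The set $T^\circ$ is dense in the special fiber, and $T'\to T$ is an
isomorphism over it by (Stable sections). The trunk of any extension is
adapted, since the extension maps a neighborhood of
$\delta^{-1}(\infty)$ to $X\qu G$.

\begin{lemma}\label{extend}
After a finite extension of $K$, each adapted $T$ is the trunk of a
unique extension of $u$. This extension is stable if and only if
\begin{itemize}
\item[$(*)$] each bubble of $T'$ on which $f$ is constant has at least
three special points, or is colored and has at least two.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Existence.} The map $\cT_K-B\to X\qu G$ extends to a representable
map from a curve that is also twisted at $B$. To see this, normalize the
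closure of its graph near $B$. Take the twisted stable limit in
$T\times X\qu G$. Its coarse curve is $T'$. Restricting to $T^\circ$ and
gluing with the untwisted locus $\{\delta\ne\infty\}$ of $T$ gives a
twisted curve $\cT$ with coarse curve $T$. We have a map to $X/G$ over
$T^\circ\cup T_K$. This set omits only finitely many smooth untwisted
points of the special fiber, so $P$ and $\psi$ extend to $\cT$ by
(Bundles on surfaces). Now extend the marked stable section by (Stable
sections), applied to the coarse space of $P(\P(V))$. Nothing changes
over $T^\circ$. At the other points trees may be attached, and the
pulled-back scaling vanishes on them. The result is an extension with
trunk $T$.

{\em Uniqueness.} Consider two extensions with trunk $T$. Remove from
$T$ the set $\ovl B$ and finitely many points of finite scaling. Over
the remaining open set $\Omega$, we may assume that each extension is a
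twisted curve with coarse curve $\Omega$ and a representable map to
$X\qu G$. Each is then finite over $\Omega\times X\qu G$. Each is flat
over $R$ with reduced special fiber, so its structure sheaf $\mO$ is
integrally closed in $\mO[1/\pi]$. Thus both are the normalization of
$\Omega\times X\qu G$ in their common generic fiber, and they agree over
$\Omega$. The bundles then agree on $\cT$ by (Bundles on surfaces), and
the stable sections agree by (Stable sections).

{\em Stability.} The components of $T'$ contracted in $T$ satisfy $(*)$
by construction. An infinite bubble lies in $T^\circ$, so it has the
same special points in the extension as in $T'$. Its energy is zero if
and only if $f$ is constant on it. Let $A$ be a colored bubble. If $A$
is unstable in the extension, then it has no finite special point and
maps to $X\qu G$, by Lemma \ref{energy}. So $A\subset T^\circ$. If $A$
violates $(*)$, then it has no finite special point in $T'$, and again
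$A\subset T^\circ$. For $A\subset T^\circ$, both failures mean that $f$
is constant on $A$.
\end{proof}

\begin{proposition}\label{truncate}
After a finite extension of $K$, exactly one adapted $T$ satisfies
$(*)$.
\end{proposition}

\begin{proof}
A nodal curve over $R$ with generic fiber $T_K$ is glued from extensions
of the components of $T_K$, marked at their nodes. So we may treat each
component separately. On a colored component the pole plays the role of
$z_0$. On the principal component we take stable maps to $C\times M$ in
place of $M$.

Three cases are immediate. If $\delta\equiv\infty$, the conditions say
that $T$ is the stable limit of $f$. If the component is principal and
the constant $\delta$ lies in $R$, then every bubble would be null, so
$T=C_R$. Suppose next that it is a colored bubble on which $f$, marked
by $z_0$ and $B$, is not a stable map. Since $u$ is stable, $f$ is then
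constant and $B$ is one point. The tree of $T'$ has two legs, so by
$(*)$ it is a chain of colored vertices, hence a single vertex. Thus
$T=\P^1_R$, with the coordinate $z$ for which $\delta=dz$ and $B=\{0\}$.

In the remaining cases, let $\Sigma$ be the stable limit of the marked
map $f$. Let $\Sigma'$ be obtained by subdividing its edges and legs at
all points of level zero. By Lemma \ref{level}, $\Sigma'$ is a scaled
curve on which $\delta$ is finite at $\ovl B$. Let $T$ be its trunk,
that is, contract the components of positive level. Then $T$ is adapted.
The map $\Sigma'\to T\times M$ is stable, so $T'=\Sigma'$, and $(*)$
holds.

Conversely, let $T$ be adapted and satisfy $(*)$. Then $T'$ stabilizes
to $\Sigma$ by contracting colored components with two special points,
no two of which are adjacent. So $T'$ is a subdivision of $\Sigma$ at
points of level zero. The components of $T$ have level at most zero, and
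$\ovl B$ and the additional trees of $T'$ lie over components of level
zero. So no edge or leg of $T'$ has an interior point of level zero.
Hence $T'=\Sigma'$, and $T$ is its trunk.
\end{proof}

\begin{proof}[Proof of properness in cases {\rm (b)} and {\rm (c)}]
By Proposition \ref{type}, $\M$ is a Deligne-Mumford stack of finite
type. Lemma \ref{extend} and Proposition \ref{truncate} give existence
and uniqueness in the valuative criterion.
\end{proof}

\begin{example} (Projective line quotient) Let $G=\C^\times$ act
diagonally on $X=\C^2$, and take $n=0$, $\delta=dz$ and
$u(z)=(z,z-\pi^l)$. Then $\Sigma$ has one component, of level $l$, with
coordinate $z/\pi^l$. For $l<0$ the limit is a map of degree one to
$\P^1$ with infinite scaling. For $l=0$ the family is constant. For
$l>0$ the leg of $z_0$ is subdivided and the original component is
contracted. The limit is $u(z)=(z,z)$, which has acquired an unstable
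point.
\end{example}

\section{Virtual fundamental classes}

The obstruction theory is the one used in \cite{qk2}. Let $\MM$ be the
stack of domains of the relevant kind, and $p$ the projection from the
universal curve over $\M$.

\begin{lemma}\label{pure}
$\MM$ has pure dimension $n$ resp.\ $n-1$ resp.\ $n+1$ in case {\rm (a)}
resp.\ {\rm (b)} resp.\ {\rm (c)}.
\end{lemma}

\begin{proof}
The stack of twisted curves is flat of relative dimension zero over the
stack of coarse curves \cite{olsson}, so we may ignore the twisting.
Smooth curves with $\delta\not\equiv\infty$ form an open substack of the
stated dimension, and we show that it is dense. Given a scaled curve,
assign to its components integers that increase away from the root and
are negative where $\delta\equiv\infty$, positive on null bubbles, and
zero elsewhere. Start with the constant family of the root over
$\C[[\pi]]$. If its scaling is infinite, replace it by $\pi^l$ times a
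finite non-zero one, where $l$ is the integer assigned to the root.
Attach the other components in turn by blowing up ideals $(x,\pi^e)$, so
that each has the assigned level. Identify each exceptional curve with
the given component so as to match the node and, if it is colored, the
one-form. Lift the markings. By Lemma \ref{level} this smooths the given
scaled curve. For zero scaling, or without scaling, any exponents $e$
will do.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
In each case $\M$ is open in the stack of morphisms from the universal
curve over $\MM$ to $X/G$. By Webb \cite[Theorem 1.1]{webb}, a stack of
morphisms from a family of twisted curves to a smooth quotient stack has
a canonical relative obstruction theory. Here it is
$$(Rp_*u^*T(X/G))^\vee\to L_{\M/\MM}.$$
The complex $T(X/G)=[\mathfrak g\otimes\mO_X\to TX]$ lies in degrees
$-1,0$. So $Rp_*u^*T(X/G)$ is perfect of amplitude $[-1,1]$. Its
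fiberwise cohomology in degree $-1$ consists of the infinitesimal
automorphisms of $u$ that fix the domain, and these vanish since $\M$ is
Deligne-Mumford. Hence the obstruction theory is perfect.

By Lemma \ref{pure}, the intrinsic normal cone of $\M\to\MM$ has pure
dimension. The obstruction theory embeds it in a vector bundle stack.
Intersecting with the zero section, as in Behrend-Fantechi \cite{bf},
Kresch \cite{kresch} and Manolache \cite{manolache}, gives the virtual
fundamental class $[\M]\in A(\M)_{\mathbb Q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{av} D.~Abramovich and A.~Vistoli. Compactifying the space of
stable maps. {\em J. Amer. Math. Soc.}, 15:27--75, 2002.

\bibitem{ab} M.~F. Atiyah and R.~Bott. The Yang-Mills equations over
Riemann surfaces. {\em Philos. Trans. Roy. Soc. London Ser. A},
308:523--615, 1983.

\bibitem{bf} K.~Behrend and B.~Fantechi. The intrinsic normal cone.
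{\em Invent. Math.}, 128:45--88, 1997.

\bibitem{bgr} S.~Bosch, U.~G\"untzer, and R.~Remmert.
{\em Non-Archimedean analysis}. Springer, 1984.

\bibitem{bt} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps
local I. {\em Publ. Math. IH\'ES}, 41:5--251, 1972.

\bibitem{burnol} J.-F. Burnol. Remarques sur la stabilit\'e en
arithm\'etique. {\em Internat. Math. Res. Notices}, (6):117--127, 1992.

\bibitem{cgllz} H.-L. Chang, S.~Guo, J.~Li, W.-P. Li, and Y.~Zhou. A
boundedness theorem for principal bundles on curves. arXiv:2312.11197.

\bibitem{cck} D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim. Orbifold
quasimap theory. {\em Math. Ann.}, 363:777--816, 2015.

\bibitem{ckm} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik. Stable
quasimaps to GIT quotients. {\em J. Geom. Phys.}, 75:17--47, 2014.

\bibitem{cs} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. Fibr\'es
quadratiques et composantes connexes r\'eelles. {\em Math. Ann.},
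244:105--134, 1979.

\bibitem{gsw} E.~Gonz\'alez, P.~Solis, and C.~Woodward. Properness for
scaled gauged maps. {\em J. Algebra}, 490:104--157, 2017.

\bibitem{hr} J.~Hall and D.~Rydh. Coherent Tannaka duality and
algebraicity of Hom-stacks. {\em Algebra Number Theory}, 13:1633--1675,
2019.

\bibitem{hh} D.~Halpern-Leistner and A.~Fernandez Herrero. The structure
of the moduli of gauged maps from a smooth curve. arXiv:2305.09632.

\bibitem{he1} J.~Heinloth. Semistable reduction for $G$-bundles on
curves. {\em J. Algebraic Geom.}, 17:167--183, 2008.

\bibitem{he2} J.~Heinloth. Hilbert-Mumford stability on algebraic stacks
and applications to $\mathcal G$-bundles on curves. {\em \'Epijournal
G\'eom. Alg\'ebrique}, 1, Article 11, 2017.

\bibitem{kempf} G.~Kempf. Instability in invariant theory.
{\em Ann. of Math. (2)}, 108:299--316, 1978.

\bibitem{kollar} J.~Koll\'ar. Polynomials with integral coefficients,
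equivalent to a given polynomial. {\em Electron. Res. Announc. Amer.
Math. Soc.}, 3:17--27, 1997.

\bibitem{kresch} A.~Kresch. Cycle groups for Artin stacks.
{\em Invent. Math.}, 138:495--536, 1999.

\bibitem{langton} S.~Langton. Valuative criteria for families of vector
bundles on algebraic varieties. {\em Ann. of Math. (2)}, 101:88--110,
1975.

\bibitem{manolache} C.~Manolache. Virtual pull-backs.
{\em J. Algebraic Geom.}, 21:201--245, 2012.

\bibitem{mt} J.~Martens and M.~Thaddeus. Variations on a theme of
Grothendieck. {\em Compos. Math.}, 152:62--98, 2016.

\bibitem{mw} S.~Ma'u and C.~Woodward. Geometric realizations of the
multiplihedra. {\em Compos. Math.}, 146:1002--1028, 2010.

\bibitem{git} D.~Mumford, J.~Fogarty, and F.~Kirwan. {\em Geometric
invariant theory}. Third edition, Springer, 1994.

\bibitem{olsson} M.~Olsson. (Log) twisted curves. {\em Compos. Math.},
143:476--494, 2007.

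\bibitem{rr} S.~Ramanan and A.~Ramanathan. Some remarks on the
instability flag. {\em T\^ohoku Math. J.}, 36:269--291, 1984.

\bibitem{rsw} D.~Ranganathan, K.~Santos-Parker, and J.~Wise. Moduli of
stable maps in genus one and logarithmic geometry I. {\em Geom. Topol.},
23:3315--3366, 2019.

\bibitem{schieder} S.~Schieder. The Harder-Narasimhan stratification of
the moduli stack of $G$-bundles via Drinfeld's compactifications.
{\em Selecta Math.}, 21:763--831, 2015.

\bibitem{schmitt} A.~Schmitt. {\em Geometric invariant theory and
decorated principal bundles}. European Mathematical Society, 2008.

\bibitem{steinberg} R.~Steinberg. Regular elements of semisimple
algebraic groups. {\em Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem{sw} K.~Stern and S.~Wewers. Models of hypersurfaces and
Bruhat-Tits buildings. arXiv:2501.02638.

\bibitem{webb} R.~Webb. The moduli of sections has a canonical
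obstruction theory. {\em Forum Math. Sigma}, 10, 2022. arXiv:2109.03377.

\bibitem{qk2} C.~Woodward. Quantum Kirwan morphism and Gromov-Witten
invariants of quotients II. {\em Transform. Groups}, 20:881--920, 2015.
arXiv:1408.5864.

\end{thebibliography}
\end{document}
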